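\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A short construction of stochastic flows of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of G.~Riabov that sharpen the existence
theorem of Y.~Le Jan and O.~Raimond. They state that a consistent sequence of
Feller transition functions on a locally compact separable metric space is
realized by a stochastic flow of kernels which is jointly measurable and is
fixed, with no exceptional set, by one idempotent measurable presentation. We
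obtain the kernels for all real times at once, as limits of empirical measures
in a single system of particles. The properties of the flow then follow from
one identity for conditional moments.
\end{abstract}

\maketitle

\section{Introduction}

A stochastic flow of kernels $(K_{s,t}:s\leq t)$ describes the transport of
mass by a random medium: $K_{s,t}(x)$ is the distribution at time $t$ of a
unit mass placed at the point $x$ at time $s$. Such flows serve as solutions
of stochastic differential equations in which the driving noise does not
determine the trajectory. Basic examples are the flows associated with
Tanaka's equation \cite{LR_Tanaka} and with sticky Brownian motions \cite{HW}.

If $n$ particles move independently in the same realization of the medium,
their joint motion is a Markov process with the transition function
$$
\sP^{(n)}_t(x)=\sE\left[K_{0,t}(x_1)\otimes\ldots\otimes K_{0,t}(x_n)\right].
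$$
Y.~Le Jan and O.~Raimond \cite{LR1,LR2} proved that every consistent sequence
of Feller transition functions arises in this way, and presented this result
as a generalization of de Finetti's theorem. Their proof passes through a flow
of mappings of the space of measures. B.~Tsirelson \cite[Sec.~7]{Tsirelson}
developed another approach, based on moments, in which a random kernel is a
family of random measures, each defined up to a null set.

The composition of kernels is not a measurable operation. For this reason the
evolutionary property in \cite{LR1,LR2} has the form
$K_{r,t}(x)=K_{r,s}\mathfrak{p}_{t-s}(K_{s,t})(x)$ a.s., where
$\mathfrak{p}_{t-s}$ is a measurable presentation of the law of $K_{s,t}$.
G.~Riabov \cite{Riabov} showed that one idempotent presentation $\mathfrak{p}$
can serve for all times, and that the flow can be chosen measurable in
$(s,t,\omega)$ with $\mathfrak{p}(K_{s,t}(\omega))=K_{s,t}(\omega)$
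identically. These are Theorems \ref{thm:FCS} and \ref{thm:SFK} below. In
\cite{Riabov} the law of one kernel is obtained from positive functionals on
algebras of polynomials in measures. The flow is then built at dyadic times on
an inverse limit of probability spaces, and extended to real times. This
requires a comparison of products of kernels at different dyadic levels,
continuity of mixed moments of all orders, and a passage to the limit in the
evolutionary property.

In this paper we prove both theorems without these steps. We release
infinitely many particles from each point $(s,x)$ of space-time, and take the
limit of their empirical measures at time $t$. Averaging the Markov property
of the particles gives the identity \eqref{eq:key} for the conditional moments
of these limits. Stationarity and independence of increments are immediate
from it. Its cases $n=1,2$ give the continuity needed to choose a measurable
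version, and reduce the evolutionary property to a second moment computation.
The construction never composes kernels, so there are no products whose
compatibility has to be maintained. Apart from standard measure theory and
weak convergence, we use only Kolmogorov's extension theorem.

Several ingredients are borrowed. Particles started from all points of
space-time are usual in the theory of coalescing flows; see, for example,
\cite{Riabov_RDS}. The representation of measure-valued processes by
exchangeable particles is a standard method \cite{DK}, and the convergence in
Lemma \ref{lem:key} is the law of large numbers behind de Finetti's theorem.
Empirical measures also appear in the proof of positivity in
\cite[Lemma 3.1]{Riabov}. The presentation \eqref{eq:p} is that of
\cite{LR1,Riabov}, with an ordinary limit in place of a measurably selected
limit point, and a metric of the type \eqref{eq:d} is used in \cite{LR1}.
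Formula \eqref{eq:cov} is a special case of one of the formulas in
\cite[Lemma 4.5]{Riabov}. Rounding the parameters to get a measurable version
goes back to Doob \cite[Ch.~II]{Doob}. The choice of one rate of rounding for
all times, and the final application of $\mathfrak{p}$, follow \cite{Riabov}.
Our contribution is the derivation of the whole flow from \eqref{eq:key}.

Section \ref{sec:def} contains the definitions, the statements of the
theorems, and two known elementary facts, which we prove for completeness.
The construction and the proof of Theorem \ref{thm:FCS} are in Section
\ref{sec:proof1}. Theorem \ref{thm:SFK} is deduced in Section
\ref{sec:proof2}.

\section{Definitions, Preliminaries and Main Results}
\label{sec:def}

Throughout, $M$ is a locally compact separable metric space. Only its topology
matters, so we use a compatible metric $\rho$ whose closed balls are compact.
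We write $C_0(M)$ for the space of continuous functions vanishing at infinity,
with the supremum norm, $\cP(M)$ for the space of Borel probability measures,
with the weak topology, and $\langle\mu,f\rangle$ for $\int f\,d\mu$.

Fix a sequence $(f_m:m\geq 1)$ that is dense in the unit ball of $C_0(M)$, and
put
\begin{equation}
\label{eq:d}
d(\mu,\mu')^2=\sum_{m\geq 1}2^{-m}\langle\mu-\mu',f_m\rangle^2.
\end{equation}
The Borel measures of mass at most one form a compact metric space under $d$,
and convergence in $d$ is vague convergence. The set $\cP(M)$ is Borel in this
space, and $d$ induces the weak topology on it. For $x\in M$ and a sequence
$(\mu_j:j\geq1)$ in $\cP(M)$ let
$$
\Lim_x\mu_j=\begin{cases}
\lim_{j\to\infty}\mu_j, & \text{if the limit exists in }\cP(M),\\
\delta_x, & \text{otherwise.}
\end{cases}
$$
This is a measurable function of $(x,\mu_1,\mu_2,\ldots)$, because the
$d$-Cauchy sequences form a measurable set, on which the vague limit is
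measurable.

\subsection{Consistent sequences of Feller transition functions}

A transition function $(\sP_t:t\geq0)$, consisting of probability kernels on
$M^n$, is Feller if it acts as a strongly continuous semigroup on $C_0(M^n)$.
In this case $(t,F)\mapsto\sP_tF$ is continuous from
$[0,\infty)\times C_0(M^n)$ to $C_0(M^n)$. Consequently,
$(t,x)\mapsto\sP_t(x)\in\cP(M^n)$ is continuous.

\begin{dfn}
Feller transition functions $\sP^{(n)}$ on $M^n$, $n\geq1$, form a
\emph{consistent sequence} if, for all $t\geq0$, $x\in M^n$ and distinct
$i_1,\ldots,i_k\in\{1,\ldots,n\}$, the image of $\sP^{(n)}_t(x)$ under
$y\mapsto(y_{i_1},\ldots,y_{i_k})$ is $\sP^{(k)}_t(x_{i_1},\ldots,x_{i_k})$.
\end{dfn}

\subsection{Feller convolution semigroups in the space of kernels}

Let $E$ be the set of kernels, that is, of measurable mappings
$K:M\to\cP(M)$. Let $\mathcal{E}$ be the $\sigma$-field generated by the
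evaluations $K\mapsto K(x)$, $x\in M$. We write
$Kf(x)=\langle K(x),f\rangle$ and $K_1K_2(x)=\int_MK_2(y)K_1(x,dy)$. The
definitions below originate in \cite{LR1,LR2} and are taken in the form used
in \cite{Riabov}.

\begin{dfn}
A \emph{measurable presentation} of a probability measure $\nu$ on
$(E,\mathcal{E})$ is a mapping $\mathfrak{p}:E\to E$ such that
$(K,x)\mapsto\mathfrak{p}(K)(x)$ is measurable and
$\nu\{K:\mathfrak{p}(K)(x)=K(x)\}=1$ for each $x\in M$. A measure that has a
measurable presentation is called \emph{regular}.
\end{dfn}

For regular $\nu_1,\nu_2$, the convolution $\nu_1*\nu_2$ is the law of
$K_1\mathfrak{p}(K_2)$ under $\nu_1\otimes\nu_2$, where $\mathfrak{p}$ is a
measurable presentation of $\nu_2$. By Fubini's theorem, the choice of
$\mathfrak{p}$ does not matter.

\begin{dfn}
\label{def:FCS}
Regular probability measures $(\nu_t:t\geq0)$ on $(E,\mathcal{E})$ form a
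\emph{Feller convolution semigroup} if $\nu_s*\nu_t=\nu_{s+t}$ for all
$s,t\geq0$ and, for all $f\in C_0(M)$ and $\varepsilon>0$,
\begin{itemize}
\item[(F1)] $\sup_{x\in M}\nu_t\{K:|Kf(x)-f(x)|\geq\varepsilon\}\to0$ as
$t\to0+$;
\item[(F2)] $\nu_t\{K:|Kf(y)-Kf(x)|\geq\varepsilon\}\to0$ as $y\to x$, for all
$t\geq0$, $x\in M$;
\item[(F3)] $\nu_t\{K:|Kf(y)|\geq\varepsilon\}\to0$ as $y\to\infty$, for all
$t\geq0$.
\end{itemize}
\end{dfn}

Convolution semigroups and transition functions are related by the formula
\begin{equation}
\label{eq:moments}
\sP^{(n)}_t(x)=\int_EK(x_1)\otimes\ldots\otimes K(x_n)\,\nu_t(dK),
\qquad n\geq1,\ t\geq0,\ x\in M^n.
\end{equation}

\begin{prp}
\label{prp:converse}
For any Feller convolution semigroup, \eqref{eq:moments} defines a consistent
sequence of Feller transition functions.
\end{prp}

\begin{proof}
Consistency is clear. Let $\mathfrak{p}$ be a measurable presentation of
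$\nu_t$. Replacing $K$ by $\mathfrak{p}(K)$ in \eqref{eq:moments} shows that
$\sP^{(n)}_t(x)$ is measurable in $x$. Integrating the identity
$$
\otimes_i\,K_1\mathfrak{p}(K_2)(x_i)
=\int_{M^n}\otimes_i\,\mathfrak{p}(K_2)(y_i)\ \big(\otimes_iK_1(x_i)\big)(dy)
$$
against $\nu_s(dK_1)\nu_t(dK_2)$ gives
$\sP^{(n)}_{s+t}=\sP^{(n)}_s\sP^{(n)}_t$.

Let $F=g_1\otimes\ldots\otimes g_n$, where $g_i\in C_0(M)$ and
$\|g_i\|\leq1$. Then $\sP^{(n)}_tF(x)=\int\prod_iKg_i(x_i)\,\nu_t(dK)$. The
variables in (F1)--(F3) are uniformly bounded, so these convergences also hold
in the mean. For numbers in $[-1,1]$ we have
$|\prod a_i-\prod b_i|\leq\sum|a_i-b_i|$ and $|\prod a_i|\leq\min|a_i|$. Hence
(F2) and (F3) give $\sP^{(n)}_tF\in C_0(M^n)$, and (F1) gives
$\|\sP^{(n)}_tF-F\|\to0$ as $t\to0+$. Both facts extend to all
$F\in C_0(M^n)$, since the products span a dense subspace. Finally, letting
$t\to0+$ in $\sP^{(n)}_0\sP^{(n)}_tF=\sP^{(n)}_tF$ gives $\sP^{(n)}_0F=F$.
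\end{proof}

\begin{lem}
\label{lem:unique}
A probability measure $\nu$ on $(E,\mathcal{E})$ is determined by the
integrals $\int\prod^n_{i=1}Kg_i(x_i)\,\nu(dK)$, where $n\geq1$, $x_i\in M$,
$g_i\in C_0(M)$.
\end{lem}

\begin{proof}
The functions $K\mapsto Kg(x)$ are bounded and generate $\mathcal{E}$. As
repetitions are allowed, the integrals include all their mixed moments. By the
Weierstrass theorem, these determine the joint law of any finite number of the
functions.
\end{proof}

\begin{thm}[{\cite[Th.~2.1]{Riabov}}]
\label{thm:FCS}
For every consistent sequence $(\sP^{(n)}:n\geq1)$ of Feller transition
functions on $M$ there is exactly one Feller convolution semigroup
$(\nu_t:t\geq0)$ satisfying \eqref{eq:moments}. The measures $\nu_t$,
$t\geq0$, have a common measurable presentation $\mathfrak{p}$ with
$\mathfrak{p}\circ\mathfrak{p}=\mathfrak{p}$.
\end{thm}

\subsection{Stochastic flows of kernels}

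\begin{dfn}
\label{def:SFK}
Let $(K_{s,t}:-\infty<s\leq t<\infty)$ be random elements of
$(E,\mathcal{E})$ on a probability space $(\Omega,\mathcal{A},\sP)$, and let
$\nu_t$ be the law of $K_{0,t}$. The family is a \emph{stochastic flow of
kernels} if
\begin{itemize}
\item[(a)] $K_{s,t}$ has the law $\nu_{t-s}$, and this law is regular;
\item[(b)] $K_{t_1,t_2},\ldots,K_{t_{n-1},t_n}$ are independent whenever
$t_1\leq\ldots\leq t_n$;
\item[(c)] $K_{r,t}(x)=K_{r,s}\mathfrak{q}(K_{s,t})(x)$ a.s., whenever
$r\leq s\leq t$, $x\in M$, and $\mathfrak{q}$ is a measurable presentation of
$\nu_{t-s}$;
\item[(d)] the measures $\nu_t$ satisfy (F1)--(F3).
\end{itemize}
\end{dfn}

\begin{thm}[{\cite[Th.~2.2]{Riabov}}]
\label{thm:SFK}
Let $(\nu_t:t\geq0)$ be a Feller convolution semigroup, and let
$\mathfrak{p}$ be any common measurable presentation of the measures $\nu_t$
with $\mathfrak{p}\circ\mathfrak{p}=\mathfrak{p}$. Then there is a stochastic
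flow of kernels with the following properties:
\begin{enumerate}
\item $K_{s,t}$ has the law $\nu_{t-s}$ for all $s\leq t$;
\item $K_{s,t}(\omega)$ is a measurable function of $(s,t,\omega)$;
\item $K_{s,s}(\omega)(x)=\delta_x$ for every $s$, $x$ and $\omega$;
\item $\mathfrak{p}(K_{s,t}(\omega))=K_{s,t}(\omega)$ for every $s\leq t$ and
$\omega$.
\end{enumerate}
\end{thm}

Such a presentation $\mathfrak{p}$ always exists, by Proposition
\ref{prp:converse} and Theorem \ref{thm:FCS}.

\section{Proof of Theorem \ref{thm:FCS}}
\label{sec:proof1}

\subsection{Particles $X^a$}

We label particles by the elements $a=(s_a,x_a,k_a)$ of
$\Lambda=\mathbb{R}\times M\times\mathbb{N}$. The particle $a$ waits at $x_a$
until its starting time $s_a$, and then moves together with the other
particles that have started.

\begin{lem}
\label{lem:particles}
On some probability space $(\Omega,\mathcal{A},\sP)$ there are $M$-valued
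random elements $X^a_t$, $a\in\Lambda$, $t\in\mathbb{R}$, such that
$X^a_{s_a}=x_a$ a.s.\ and
\begin{equation}
\label{eq:Markov}
\sE\left[F(X^{a_1}_v,\ldots,X^{a_n}_v)\,\middle|\,\cF_u\right]
=\sP^{(n)}_{v-u}F(X^{a_1}_u,\ldots,X^{a_n}_u)
\end{equation}
for all $u\leq v$, $F\in C_0(M^n)$ and distinct labels $a_1,\ldots,a_n$ with
$s_{a_i}\leq u$. Here $\cF_u$ is generated by all $X^a_t$ with $t\leq u$ and
by the null sets of $\mathcal{A}$.
\end{lem}

\begin{proof}
Consider finite sets $A\subset\Lambda$ and
$T=\{t_0<\ldots<t_m\}\subset\mathbb{R}$ such that $s_a\in T$ for all
$a\in A$. Let $\mathsf{Q}_{A,T}$ be the law on $M^{A\times T}$ of the
following Markov chain. At time $t_0$ it is at $(x_a)_{a\in A}$. In the step
from $t_l$ to $t_{l+1}$ the coordinates with $s_a\leq t_l$ move according to
$\sP^{(k)}_{t_{l+1}-t_l}$, where $k$ is their number, and the other
coordinates do not move.

By consistency, the order in which the coordinates are listed is irrelevant.
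Also by consistency, for $A'\subset A$ the conditional law of a step of the
coordinates in $A'$, given the past of the whole chain, is the one prescribed
for $(A',T)$. So $\mathsf{Q}_{A,T}$ projects onto $\mathsf{Q}_{A',T}$.

If $t_l$ is not the starting time of a label in $A$, then $\mathsf{Q}_{A,T}$
also projects onto $\mathsf{Q}_{A,T\setminus\{t_l\}}$. Indeed, for $0<l<m$ the
same coordinates move in the two steps adjacent to $t_l$, and the
Chapman--Kolmogorov equation merges these steps. For $l=0$ nothing moves in
the first step, and for $l=m$ we simply omit the last step.

Thus the laws $\mathsf{Q}_{A,T}$ are compatible, and every finite subset of
$\Lambda\times\mathbb{R}$ lies in some $A\times T$. By Kolmogorov's theorem
\cite[Ch.~6]{Kallenberg}, compatible finite-dimensional laws with a Polish
state space and an arbitrary index set are the marginals of a process. Let $X$
be this process. For every pair $(A,T)$ as above with $a_1,\ldots,a_n\in A$
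and $u,v\in T$, the description of the steps gives \eqref{eq:Markov} with
$\sigma(X^a_t:a\in A,\ t\in T,\ t\leq u)$ in place of $\cF_u$. The union of
these $\sigma$-fields is an algebra that generates $\cF_u$ up to null sets,
and \eqref{eq:Markov} follows.
\end{proof}

\subsection{Random measures $\varkappa_{s,t}(x)$}

For $s\leq t$ and $x\in M$ put
$$
\varkappa^N_{s,t}(x)=\frac1N\sum^N_{k=1}\delta_{X^{(s,x,k)}_t},
\qquad
\varkappa_{s,t}(x)=\Lim_x\varkappa^{2^j}_{s,t}(x).
$$
Then $\varkappa_{s,t}(x)$ is an $\cF_t$-measurable random element of $\cP(M)$,
and $\varkappa_{s,s}(x)=\delta_x$ a.s.

\begin{lem}
\label{lem:key}
Let $s_1,\ldots,s_n\leq u\leq v$, $x\in M^n$ and $F\in C_0(M^n)$, where the
pairs $(s_i,x_i)$ need not be distinct. Then a.s.
\begin{equation}
\label{eq:key}
\sE\left[\big\langle\otimes^n_{i=1}\varkappa_{s_i,v}(x_i),F\big\rangle
\,\middle|\,\cF_u\right]
=\big\langle\otimes^n_{i=1}\varkappa_{s_i,u}(x_i),\sP^{(n)}_{v-u}F\big\rangle.
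\end{equation}
\end{lem}

\begin{proof}
We first show that $\varkappa^{2^j}_{s,t}(x)\to\varkappa_{s,t}(x)$ a.s.\ for
fixed $s,t,x$. Write $\varkappa^N=\varkappa^N_{s,t}(x)$ and
$Y_k=f(X^{(s,x,k)}_t)$, where $f\in C_0(M)$, $\|f\|\leq1$. By
\eqref{eq:Markov} with $u=s$, the expectation $\sE Y_kY_l$ is the same for all
$k\neq l$. Hence the terms of the sum
$$
\langle\varkappa^N-\varkappa^{2N},f\rangle
=\frac1{2N}\sum^N_{k=1}(Y_k-Y_{N+k})
$$
are orthogonal in $L^2$. They are bounded by $2$, so \eqref{eq:d} gives
$\sE\,d(\varkappa^N,\varkappa^{2N})^2\leq1/N$. Therefore
$\sum_j\sE\,d(\varkappa^{2^j},\varkappa^{2^{j+1}})<\infty$, and a.s.\
$\varkappa^{2^j}$ converges vaguely to a measure $\varkappa$ of mass at most
one. By bounded convergence,
$\sE\langle\varkappa,f\rangle=\sP^{(1)}_{t-s}f(x)$. Letting
$0\leq f\uparrow1$ we get $\sE\varkappa(M)=1$. So $\varkappa\in\cP(M)$ a.s.,
which proves the claim.

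Now take $a_i=(s_i,x_i,k_i)$ and average both sides of \eqref{eq:Markov} over
$(k_1,\ldots,k_n)\in\{1,\ldots,N\}^n$. The two sides agree when the $k_i$ are
distinct, and the proportion of the other tuples is at most $\binom n2/N$.
Hence \eqref{eq:key} holds for the measures $\varkappa^N$ up to an error of at
most $n^2\|F\|/N$. Let $N=2^j\to\infty$. Since $F$ and $\sP^{(n)}_{v-u}F$ are
bounded and continuous, bounded convergence gives \eqref{eq:key}.
\end{proof}

\subsection{Approximation in space and time}

Fix a sequence $(z_m:m\geq1)$ that is dense in $M$, and let $Z$ be the set of
its terms.

\begin{lem}
\label{lem:approx}
There are positive numbers $\varepsilon_j\to0$ with the following property.
For all $s\leq t$, $x\in M$ and all non-random sequences $s_j,t_j,x_j$ with
$s-s_j,\ t_j-t,\ \rho(x,x_j)\in[0,\varepsilon_j]$,
$$
\varkappa_{s_j,t_j}(x_j)\to\varkappa_{s,t}(x)\quad\text{a.s.}
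$$
\end{lem}

\begin{proof}
Let $s'\leq s\leq t\leq t'$, $x,x'\in M$ and $f\in C_0(M)$. Put
$H=\sP^{(2)}_{t-s}\big((\sP^{(1)}_{t'-t}f)\otimes f\big)$. Applying
\eqref{eq:key} successively on the intervals $[t,t']$, $[s,t]$ and $[s',s]$,
we get
\begin{equation}
\label{eq:cov}
\begin{aligned}
\sE\,\langle\varkappa_{s',t'}(x'),f\rangle\langle\varkappa_{s,t}(x),f\rangle
&=\sE\,\langle\varkappa_{s',t}(x'),\sP^{(1)}_{t'-t}f\rangle
\langle\varkappa_{s,t}(x),f\rangle\\
&=\sE\,\langle\varkappa_{s',s}(x')\otimes\delta_x,H\rangle\\
&=\langle\sP^{(1)}_{s-s'}(x')\otimes\delta_x,H\rangle.
\end{aligned}
\end{equation}
By the Feller property, the measure in the last line is weakly continuous in
the parameters, and $H$ is continuous in them in the supremum norm. So
\eqref{eq:cov} is continuous in $(s',s,t,t',x',x)$. The second moments of the
two factors on the left are special cases of \eqref{eq:cov}, and are
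continuous too. Expanding the squares in the uniformly convergent series
\eqref{eq:d}, we see that
$$
\Gamma=\sE\,d\big(\varkappa_{s',t'}(x'),\varkappa_{s,t}(x)\big)^2
$$
is continuous on $\{s'\leq s\leq t\leq t'\}\times M^2$. It vanishes when
$(s',t',x')=(s,t,x)$. By uniform continuity on compact sets there is
$\varepsilon_j\in(0,1/j]$ such that $\Gamma\leq2^{-j}$ whenever
$$
|s|,\ |t|,\ \rho(x,z_1)\leq j
\qquad\text{and}\qquad
s-s',\ t'-t,\ \rho(x,x')\leq\varepsilon_j.
$$
For fixed $s,t,x$ the first condition holds for all large $j$. Hence the
series $\sum_jd(\varkappa_{s_j,t_j}(x_j),\varkappa_{s,t}(x))^2$ has finite
expectation, and its terms tend to zero a.s.
\end{proof}

Let $\pi_jx$ be the first term of $(z_m)$ whose distance from $x$ is less than
$\varepsilon_j$. Define
\begin{equation}
\label{eq:p}
\mathfrak{p}_0(K)(x)=\Lim_xK(\pi_jx),\qquad K\in E,\ x\in M.
\end{equation}
Each $\pi_j$ is Borel and takes countably many values, so \eqref{eq:p} is
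measurable in $(K,x)$. A point $z\in Z$ is preceded by finitely many terms of
$(z_m)$, so $\pi_jz=z$ for large $j$. Thus $\mathfrak{p}_0(K)$ agrees with $K$
on $Z$. It also depends only on the restriction of $K$ to $Z$. Therefore
$\mathfrak{p}_0\circ\mathfrak{p}_0=\mathfrak{p}_0$.

\subsection{Versions of $\varkappa$}

By a \emph{version} of $\varkappa$ we mean a family $(K_{s,t}:s\leq t)$ of
random elements of $(E,\mathcal{E})$, defined on $(\Omega,\mathcal{A},\sP)$,
such that $K_{s,t}(x)=\varkappa_{s,t}(x)$ a.s.\ for each $s\leq t$ and
$x\in M$.

\begin{prp}
\label{prp:version}
Every version $K$ of $\varkappa$ is a stochastic flow of kernels. The laws
$\nu_t$ of $K_{0,t}$ satisfy \eqref{eq:moments}, and $\mathfrak{p}_0$ is a
measurable presentation of each of them.
\end{prp}

\begin{proof}
Lemmas \ref{lem:key} and \ref{lem:approx} remain true with $K$ in place of
$\varkappa$, and $K_{s,t}$ is $\cF_t$-measurable. We check the conditions of
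Definition \ref{def:SFK}.

\smallskip
\emph{Conditions} (a) \emph{and} (b). Taking $s_1=\ldots=s_n=u=s$ and $v=t$ in
\eqref{eq:key}, we get
$$
\sE\left[\big\langle\otimes^n_{i=1}K_{s,t}(x_i),F\big\rangle
\,\middle|\,\cF_s\right]=\sP^{(n)}_{t-s}F(x),\qquad F\in C_0(M^n).
$$
This gives \eqref{eq:moments}. By Lemma \ref{lem:unique} it also shows that
the conditional law of $K_{s,t}$, given any event of positive probability in
$\cF_s$, is $\nu_{t-s}$. So $K_{s,t}$ has the law $\nu_{t-s}$ and is
independent of $\cF_s$, and (b) follows by induction. By Lemma
\ref{lem:approx} with $s_j=s$ and $t_j=t$, for each $y\in M$
\begin{equation}
\label{eq:conv}
K_{s,t}(\pi_jy)\to K_{s,t}(y)\quad\text{a.s.}
\end{equation}
Hence $\mathfrak{p}_0$ is a measurable presentation of $\nu_{t-s}$.

\smallskip
\emph{Condition} (c). Fix $r\leq s\leq t$, $x\in M$, $f\in C_0(M)$ and a
measurable presentation $\mathfrak{q}$ of $\nu_{t-s}$. Put
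$$
\mu=K_{r,s}(x),\quad \xi=K_{r,t}f(x),\quad
\eta(y)=\mathfrak{q}(K_{s,t})f(y),\quad h=\sP^{(2)}_{t-s}(f\otimes f).
$$
We have to show that $\xi=\langle\mu,\eta\rangle$ a.s. For each $y$ we have
$\eta(y)=K_{s,t}f(y)$ a.s. So \eqref{eq:key} with $n=2$ and $(u,v)=(s,t)$
gives, for all $y,z\in M$,
$$
\sE[\xi^2|\cF_s]=\langle\mu\otimes\mu,h\rangle,\quad
\sE[\xi\eta(z)|\cF_s]=\langle\mu\otimes\delta_z,h\rangle,\quad
\sE[\eta(y)\eta(z)|\cF_s]=h(y,z).
$$
The probability measure $\mu_j=\mu\circ\pi_j^{-1}$ is carried by the countable
set $Z$, and its weights are $\cF_s$-measurable. Summing the last two
identities with these weights, we obtain
$$
\sE\big(\xi-\langle\mu_j,\eta\rangle\big)^2
=\sE\,\langle\mu\otimes\mu-2\,\mu\otimes\mu_j+\mu_j\otimes\mu_j,h\rangle.
$$
This tends to zero, because $h$ is bounded and continuous and $\pi_jy\to y$
for every $y$.

On the other hand, $\eta(y)$ is a measurable function of $(K_{s,t},y)$, while
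$\mu$ is independent of $K_{s,t}$ and has mean $\sP^{(1)}_{s-r}(x)$. By
Fubini's theorem, \eqref{eq:conv} and bounded convergence,
$$
\sE\,|\langle\mu_j,\eta\rangle-\langle\mu,\eta\rangle|
\leq\int_M\sE\,|\eta(\pi_jy)-\eta(y)|\ \sP^{(1)}_{s-r}(x,dy)\to0.
$$
Hence $\xi=\langle\mu,\eta\rangle$ a.s. Taking $f=f_m$, $m\geq1$, we get (c).

\smallskip
\emph{Condition} (d). Let $f\in C_0(M)$ and $h_t=\sP^{(2)}_t(f\otimes f)$. By
\eqref{eq:moments},
$$
\begin{aligned}
\sE\big(K_{0,t}f(x)-f(x)\big)^2&=h_t(x,x)-2f(x)\sP^{(1)}_tf(x)+f(x)^2,\\
\sE\big(K_{0,t}f(y)-K_{0,t}f(x)\big)^2&=h_t(y,y)-2h_t(x,y)+h_t(x,x),\\
\sE\big(K_{0,t}f(y)\big)^2&=h_t(y,y).
\end{aligned}
$$
By strong continuity, the first expression tends to zero uniformly in $x$ as
$t\to0+$. Since $h_t\in C_0(M^2)$, the second tends to zero as $y\to x$, and
the third as $y\to\infty$. Chebyshev's inequality gives (F1)--(F3).
\end{proof}

\subsection{The semigroup $(\nu_t:t\geq0)$}

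The random measure $K_{s,t}(x)=\Lim_x\varkappa_{s,t}(\pi_jx)$ is measurable in
$(\omega,x)$, and by Lemma \ref{lem:approx} it defines a version of
$\varkappa$. By Proposition \ref{prp:version}, the laws $\nu_t$ of $K_{0,t}$
satisfy \eqref{eq:moments} and (F1)--(F3), and have the common idempotent
presentation $\mathfrak{p}_0$. By (a) and (b), the law of
$K_{0,s}\mathfrak{p}_0(K_{s,s+t})$ is $\nu_s*\nu_t$. By (c), this kernel has
the same finite-dimensional distributions as $K_{0,s+t}$. So
$\nu_s*\nu_t=\nu_{s+t}$. Uniqueness follows from Lemma \ref{lem:unique}, and
Theorem \ref{thm:FCS} is proved. \qed

\section{Proof of Theorem \ref{thm:SFK}}
\label{sec:proof2}

Let $(\nu_t:t\geq0)$ and $\mathfrak{p}$ be given. Apply the construction of
Section \ref{sec:proof1} to the transition functions from Proposition
\ref{prp:converse}. By Proposition \ref{prp:version} and Lemma
\ref{lem:unique}, every version of $\varkappa$ is a stochastic flow of kernels
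with property (1). It remains to choose a version with properties (2)--(4).

Round the time interval outwards: let
$s_j=\varepsilon_j\lfloor s/\varepsilon_j\rfloor$ and
$t_j=\varepsilon_j\lceil t/\varepsilon_j\rceil$. Define
$$
\tilde K_{s,t}(x)=\begin{cases}
\Lim_x\varkappa_{s_j,t_j}(\pi_jx), & s<t,\\
\delta_x, & s=t,
\end{cases}
\qquad\qquad K_{s,t}=\mathfrak{p}(\tilde K_{s,t}).
$$
For each $j$ the mapping $(s,t,x)\mapsto(s_j,t_j,\pi_jx)$ is Borel and takes
countably many values. Hence $\tilde K_{s,t}(\omega)(x)$ is measurable in
$(s,t,\omega,x)$. In particular, $\tilde K_{s,t}(\omega)$ belongs to $E$ and
is a measurable function of $(s,t,\omega)$. By Lemma \ref{lem:approx},
$\tilde K$ is a version of $\varkappa$, so $\tilde K_{s,t}$ has the law
$\nu_{t-s}$. Since $\mathfrak{p}$ is a presentation of this law, for all
$s\leq t$ and $x\in M$
\begin{equation}
\label{eq:last}
K_{s,t}(x)=\tilde K_{s,t}(x)\quad\text{a.s.}
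\end{equation}
Thus $K$ is a version of $\varkappa$ as well.

Property (2) holds because $\mathfrak{p}:E\to E$ is measurable. For $s=t$
neither side of \eqref{eq:last} depends on $\omega$, so the equality holds for
every $\omega$, which is (3). Property (4) follows from
$\mathfrak{p}\circ\mathfrak{p}=\mathfrak{p}$. Theorem \ref{thm:SFK} is proved.
\qed

\end{document}
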